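\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title[Pluriharmonic generators]{Pluriharmonic Generators of Uniform Algebras: the Critical Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the uniform algebra on the closed unit ball of $\C^n$ generated by the coordinates and finitely many pluriharmonic functions that are smooth up to the boundary. For $n\le 3$ we show that it contains every continuous function unless all generators are holomorphic on some disk. For every $n\geq 4$ we show that this is false, which disproves a conjecture of Izzo, Samuelsson Kalm and Wold. The positive result also holds on strictly pseudoconvex domains in $\C^2$ and, with H\"older continuous generators, on polydisks of every dimension.
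\end{abstract}

\section{Introduction}

Wermer's maximality theorem \cite{W} has a counterpart on the closed disk, due to \v{C}irka \cite{C}: if $h\in\cC(\overline\D)$ is harmonic but not holomorphic, then $z$ and $h$ generate $\cC(\overline\D)$. This article concerns the same question in several variables.

For a compact $X\subset\C^n$ and $h=(h_1,\dots,h_N)$, let $[z,h]_X$ be the uniform algebra generated by the coordinates and the $h_j$, and let $P(X)=[z]_X$. We write $PH(\Omega)$ for the pluriharmonic functions on $\Omega$, and $A(\Omega)$ and $A^\infty(\Omega)$ for the holomorphic functions in $\cC(\overline\Omega)$ and $\cC^\infty(\overline\Omega)$. A holomorphic disk on which all $h_j$ are holomorphic prevents $[z,h]_{\overline\Omega}$ from being $\cC(\overline\Omega)$.

Samuelsson and Wold \cite{SW} proved that nothing else does when $\Omega$ is the bidisk and the $h_j$ are pluriharmonic and $\cC^1$ up to the boundary. They reached the same conclusion on $\cC^1$-smooth polynomially convex domains, under the extra hypothesis $[z,h]_{b\Omega}=\cC(b\Omega)$. Izzo, Samuelsson Kalm and Wold \cite[Corollary 1.3]{ISW} removed this hypothesis when $b\Omega$ and $h|_{b\Omega}$ are real-analytic. They conjectured that real-analyticity is superfluous on strictly pseudoconvex domains. For smooth functions on the ball we settle the conjecture in every dimension.

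\begin{theorem}\label{ball}
The following statement is true for $n\le3$ and false for $n\ge4$. If $h_j\in PH(\B^n)\cap\cC^\infty(\overline{\B^n})$, $j=1,\dots,N$, then either all $h_j$ are holomorphic on some holomorphic disk in $\B^n$, or $[z,h]_{\overline{\B^n}}=\cC(\overline{\B^n})$.
\end{theorem}

The negative half comes from a result on zero sets.

\begin{theorem}\label{counter}
For $n\ge4$ there are a compact set $K\subset b\B^n$ with $P(K)\ne\cC(K)$ and functions $G_1,\dots,G_{n+1}\in A^\infty(\B^n)$ that vanish on $K$ and have no common zero in $\B^n$.
\end{theorem}

Indeed, let $h$ consist of the conjugates of the functions $G_i$ and $z_jG_i$. Then $\bar h$ is a holomorphic immersion of $\B^n$, so $h$ is holomorphic on no disk. But $h=0$ on $K$, so $[z,h]_K=P(K)\neq\cC(K)$. Hence the boundary hypothesis in \cite[Theorem 1.3]{SW} cannot be dropped even on the ball. In this example $\bar\partial h$ has rank $n$ throughout $\B^n$. By a theorem of Izzo \cite{I93}, that condition does give $[z,h]_{\overline{\B^n}}=\cC(\overline{\B^n})$ when $N=n$.

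We also prove two positive results on other domains.

\begin{theorem}\label{domain}
Let $\Omega\subset\C^2$ be a bounded strictly pseudoconvex domain with $\cC^\infty$ boundary and polynomially convex closure, and let $h_j\in PH(\Omega)\cap\cC^\infty(\overline\Omega)$, $j=1,\dots,N$. Then either all $h_j$ are holomorphic on some holomorphic disk in $\Omega$, or $[z,h]_{\overline\Omega}=\cC(\overline\Omega)$.
\end{theorem}

\begin{theorem}\label{polydisk}
Let $n\geq1$ and $h_j=f_j+\bar g_j$ with $f_j,g_j\in A(\D^n)$, $j=1,\dots,N$. Then either all $h_j$ are holomorphic on some holomorphic disk in $\overline{\D^n}$, or $[z,h]_{\overline{\D^n}}=\cC(\overline{\D^n})$.
\end{theorem}

Every H\"older continuous pluriharmonic function on $\overline{\D^n}$ has this form, by Privalov's theorem on the lines through the origin. So Theorem \ref{polydisk} extends \cite[Theorem 1.1]{SW} to all dimensions and weakens its regularity assumption. Gorai and Mondal \cite{GM} treat polynomial polyhedra in $\C^2$ and point out the difficulty with polydisks of higher dimension.

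We do not decide the conjecture for merely continuous $h_j$ when $n=2$ or $3$, nor for domains in $\C^3$ other than the ball.

Izzo \cite{I96}, following Basener \cite{Ba}, found polynomially convex sets $K\subset b\B^3$ with $P(K)\ne\cC(K)$. The new point in Theorem \ref{counter} is that $K$ lies in a smooth zero set that misses the open ball. The construction is inspired by their Swiss cheeses and by McKissick's \cite{Mc}, and it uses sums of peak functions as in L\o w \cite{Lo}. The positive results rest on Manne's localization method \cite{Ma,MOW}, Henkin's kernel \cite{He}, and the approach of Berndtsson and Lempert \cite{BL} to sharp $L^2$ extension. Henkin's kernel was applied to approximation on $b\B^2$ in \cite{AIW}.

\section{Preliminaries}

\subsection{The essential set}
A set is \emph{totally real at} $p$ if near $p$ it lies in a totally real $\cC^1$ submanifold. This property passes to graphs of smooth maps over the set. We use \cite[Proposition 3.13]{MOW} in the form quoted in \cite{SW}: if $K$ is compact, $M_0$ is a compact subset of a totally real manifold, and $K\cup M_0$ is polynomially convex, then $P(K\cup M_0)$ contains every continuous function whose support misses $K$.

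The \emph{essential set} $E$ of a compact set $X$ is the closure of the union of the supports of all measures on $X$ that annihilate $P(X)$. It is empty exactly when $P(X)=\cC(X)$.

\begin{lemma}\label{essential}
If $X$ is polynomially convex, then $E$ is totally real at none of its points.
\end{lemma}

\begin{proof}
Continuous functions vanishing on $E$ belong to $P(X)$, so $E$ is polynomially convex. If $E$ were totally real at $p$, then $P(E)$ would contain all continuous functions supported near $p$. All annihilating measures would vanish on a fixed neighborhood of $p$, contradicting $p\in E$.
\end{proof}

\subsection{Zero sets in the boundary}
We write $H_q$ for the complex tangent space of a boundary at $q$. A function is \emph{flat} at $q$ if it vanishes there together with all its derivatives.

\begin{lemma}\label{order}
Let $D\subset\C^n$ be smoothly bounded and strictly pseudoconvex, let $U$ be open, and let $E\subset bD\cap U$ be totally real at none of its points. Let $f$ be holomorphic in $D\cap U$ and smooth up to $bD\cap U$.
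\begin{itemize}
\item[(i)] If $df|_{H_q}=0$ for all $q\in E$, then $df=0$ at every point of $E$.
\item[(ii)] If $n=2$ and $f=0$ on $E$, then $f$ is flat at every point of $E$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $df(p)\ne0$ for some $p\in E$. Let $L_1,\dots,L_{n-1}$ be a local frame of tangential $(1,0)$ fields. The functions $\varphi_i=L_if$ vanish on $E$. At $p$, the matrix $\bar L_j\varphi_i=[\bar L_j,L_i]f$ is a nonzero multiple of the Levi matrix, so it is invertible. Hence the common kernel of the $d\varphi_i$ in $T_p(bD)$ contains no complex line. Among the functions $\re\varphi_i,\im\varphi_i$ choose a maximal set with independent differentials at $p$. Their zero set is a totally real manifold containing $E$ near $p$, a contradiction.

(ii) Otherwise let $m\ge1$ be the least order of vanishing of $f$ at a point of $E$. Some derivative $f_1$ of $f$ of order $m-1$ vanishes on $E$ and has $df_1\neq0$ at a point of $E$. By (i), $df_1|_{H_q}\ne0$ for some $q\in E$. Near $q$ the set $\{f_1=0\}\cap bD$ is then a smooth real curve, again a contradiction.
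\end{proof}

\subsection{An extremal function}
Volume $dV$ on balls and surface measure $d\sigma$ on spheres are normalized to have mass one.

\begin{lemma}\label{extremal}
Let $G\in A(\B^2)$ with $|G|\le1$ and $G(0)\neq0$, and let $\varepsilon>0$. There is $g\in H^2(\B^2)$ with $g(0)=1$ and
\[
\int_{\B^2}|g|^2|G|^{-2\varepsilon}dV<\infty,\qquad
\int_{b\B^2}|g|^2|G|^{-2\varepsilon}d\sigma\le|G(0)|^{-2\varepsilon}.
\]
\end{lemma}

\begin{proof}
We follow \cite{BL}. Let $I(r)$ be the minimum of $\int_{r\B^2}|g|^2|G|^{-2\varepsilon}dV$ over holomorphic $g$ with $g(0)=1$. This is the reciprocal of a weighted Bergman kernel at $0$. Berndtsson \cite{Be} proved that such kernels are log-plurisubharmonic in pseudoconvex families with plurisubharmonic weights. Applied to $\{|z|<|\tau|<1\}$, this shows that $-\log I(r)$ is convex in $\log r$. Since $I(r)/r^4\to|G(0)|^{-2\varepsilon}$ as $r\to0$, this quotient is nonincreasing. The value $r=1$ is included by a normal families argument. The minimizer $g$ for $r=1$ therefore satisfies
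\[
\int_{r<|z|<1}|g|^2|G|^{-2\varepsilon}dV\le I(1)-I(r)\le(1-r^4)I(1)\le(1-r^4)|G(0)|^{-2\varepsilon}.
\]
Thus $g\in H^2$. Divide by $1-r^4$, let $r\to1$, and use Fatou's lemma.
\end{proof}

\section{Proof of Theorem \ref{polydisk}}

Assume that there is no disk as in the statement. The algebra contains $\re g_j$ and $\im g_j$. By Bishop's antisymmetric decomposition \cite{Ga}, it suffices to show that every maximal set of antisymmetry $E$ is a point.

The map $g=(g_1,\dots,g_N)$ is constant on $E$, hence on $\widehat E$. So the algebra restricts to $P(E)$, and any of its elements that vanishes on $E$ vanishes on $\widehat E$. As $E$ is an intersection of peak sets, $\widehat E=E$.

Choose $p\in E$ with the least possible number $k\geq0$ of unimodular coordinates, say the first $k$, and write $z=(z',z'')\in\C^k\times\C^{n-k}$. Near $p$ we have $E\subset(b\D)^k\times\D^{n-k}$. The analytic set $\{z''\in\D^{n-k}:g(p',z'')=g(p)\}$ contains no disk, so $p''$ is isolated in it. Take a small ball $\Delta$ about $p''$ whose closure meets it only at $p''$.

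Put $\theta_j=-i\log(z_j/p_j)$ for $j\le k$. For small $r$, all points of $E$ in the closure of
\[
U_1=\{\max_j|\re\theta_j|<3r,\ |\im\theta|<r/2,\ z''\in\Delta\}
\]
have $\im\theta=0$ and $z''\in\Delta$. Let $U_2$ be the complement in $\C^n$ of the compact set $\{\max_j|\re\theta_j|\le2r,\ |\im\theta|\le r/2,\ z''\in\overline\Delta\}$. Then $E\subset U_1\cup U_2$.

Choose a real $\chi\in\cC_0((-r,r)^k)$ that takes the value $1$ only at $0$. Let $u=\chi(\theta)$ on $E\cap U_1$ and $u=0$ on the rest of $E$. We show that $u\in P(E)$ by Manne's method \cite{Ma}; see also \cite[Section 2]{SW}. The functions
\[
\chi_t=(t/\pi)^{k/2}\int\chi(s)\,e^{-t\sum(\theta_j-s_j)^2}ds
\]
are holomorphic on $U_1$. As $t\to\infty$ they tend uniformly to $u$ on $E\cap U_1$ and to $0$ on $U_1\cap U_2$. Take a Stein neighborhood $W\subset U_1\cup U_2$ of $E$. By the solution of the Cousin problem and the open mapping theorem, $\chi_t=a_t-b_t$ on $W\cap U_1\cap U_2$, where $a_t$ and $b_t$ are holomorphic and tend to $0$ locally uniformly on $W\cap U_1$ and $W\cap U_2$ respectively. The functions $\chi_t-a_t$ and $-b_t$ patch together on $W$ and converge to $u$ on $E$. By the Oka--Weil theorem, $u\in P(E)$.

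Antisymmetry forces $u\equiv1$. So $E\subset\{p'\}\times\Delta$, and hence $E=\{p\}$. \qed

\section{Proof of Theorem \ref{domain}}

The main step is a local statement, which we will also need in dimension three.

\begin{proposition}\label{flat2}
Let $D\subset\C^2$ be a smoothly bounded strictly pseudoconvex domain, and let $\mu$ be a measure on $bD$ annihilating $A(D)$. Let $U$ be open, and let $G$ be holomorphic in $D\cap U$, smooth up to $bD\cap U$, and not identically zero on any component. If $G$ is flat at every point of $Z=U\cap\supp\mu$, then $Z=\emptyset$.
\end{proposition}

\begin{proof}
By Henkin's solution of the tangential Cauchy--Riemann equation \cite{He}, there is $T\in L^1(bD)$ with
\begin{equation}\label{henkin}
\int\varphi\,d\mu=\int_{bD}T\,d\varphi\wedge dz_1\wedge dz_2,\qquad\varphi\in\cC^\infty(bD).
\end{equation}
It is the integral against $\mu$ of a kernel that is continuous off the diagonal and is $O(|\zeta-z|^{-3})$. So off $\supp\mu$ the function $T$ is continuous and CR, and $|T|\le C\dist(\cdot,\supp\mu)^{-3}$.

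Suppose that $p\in Z$. For every $m\geq1$ the function $GT^m$ is CR on $(bD\cap U)\setminus Z$, and it is $O(\dist(\cdot,Z)^2)$ locally. Cutting off near $Z$ shows that its extension by zero is a continuous CR function on $bD\cap U$. By Lewy's theorem it extends to a function $b_m$ holomorphic in $D\cap U'$, where $U'$ is a neighborhood of $p$ independent of $m$. Put $F=b_1/G$. Boundary uniqueness gives $b_m=GF^m$ for all $m$, so $F$ has no poles.

Change coordinates so that $D$ is strictly convex near $p$, and absorb the Jacobian into $T$. Take a complex line through $p$ close to, but different from, the complex tangent line. We may assume that it is $\{z_1=0\}$. For small $|c|$, the line $z_1=c$ is transversal to $bD\cap U'$ and cuts out a convex domain $D_c\Subset U'$. For almost every such $c$ we have $T\in L^1(bD_c)$ and $G(c,\cdot)\not\equiv0$.

On $D_c$ the subharmonic function $|b_m|^{1/m}=|G|^{1/m}|F|$ is at most the Poisson integral of $|G|^{1/m}|T|$. Letting $m\to\infty$, we see that $|F|$ is at most the Poisson integral of $|T|$. Therefore $F(c,\cdot)\in H^1(D_c)$ with boundary values $T$, and $F$ is integrable on the union of the $D_c$.

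Let $\varphi$ be smooth and supported near $p$. By transversality we can change $\varphi$ off $bD$ so that $\psi=\partial\varphi/\partial\bar z_2$ vanishes on $bD$. Up to constant factors, \eqref{henkin} then equals
\[
\int dA(c)\int_{bD_c}T\,\frac{\partial\varphi}{\partial\bar z_1}\,dz_2
=\mathrm{const}\int_DF\,\frac{\partial\psi}{\partial\bar z_1}\,dV .
\]
The last integral is zero, because $F$ is holomorphic and integrable and $\psi=O(\dist(\cdot,bD))$. So $\mu=0$ near $p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domain}]
Assume that there is no disk as in the statement. By \cite[Theorem 1.1]{ISW}, the graph $X$ of $h$ over $b\Omega$ is then polynomially convex, and $[z,h]_{\overline\Omega}$ consists of all continuous functions whose restriction to $b\Omega$ lies in $[z,h]_{b\Omega}$. Let $E\subset b\Omega$ be the projection of the essential set of $X$. We must show that $E=\emptyset$.

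By Lemma \ref{essential}, $E$ is totally real at none of its points. Moreover $\bar\partial h_j|_{H_q}=0$ for $q\in E$, since otherwise $X$ would be totally real above $q$. Locally $\partial\bar h_j=df$ with $f$ holomorphic and smooth up to the boundary. So Lemma \ref{order}(i) shows that the functions $\partial\bar h_j/\partial z_i\in A^\infty(\Omega)$ vanish on $E$. One of them is not identically zero, and by Lemma \ref{order}(ii) it is flat on $E$. Finally $A(\Omega)=P(\overline\Omega)$ by the Henkin--Kerzman--Lieb and Oka--Weil theorems. Proposition \ref{flat2} now shows that every annihilating measure is zero.
\end{proof}

\section{Proof of Theorem \ref{ball} for $n\le3$}

The case $n=1$ is \v{C}irka's theorem, and the case $n=2$ is contained in Theorem \ref{domain}. For $n=3$ we need the following.

\begin{proposition}\label{flat3}
Let $K\subset b\B^3$ be compact. If some $G\in A^\infty(\B^3)$, $G\not\equiv0$, is flat at every point of $K$, then $P(K)=\cC(K)$.
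\end{proposition}

We first deduce the theorem from this proposition.

Write $h_j=f_j+\bar g_j$ with $f_j,g_j\in A^\infty(\B^3)$, and assume that there is no disk as in the statement. The level sets $X=\{g=c\}\subset\overline{\B^3}$ are polynomially convex and meet $\B^3$ in discrete sets. By Bishop's decomposition it suffices to show that the essential set $E$ of each such $X$ is empty. Suppose that it is not. By Lemma \ref{essential}, $E\subset b\B^3$ and $E$ is totally real at none of its points.

Put $G=g-c$. By Proposition \ref{flat3}, the components of $G$ are not all flat on $E$. A suitable derivative of one of them is a function $f\in A^\infty(\B^3)$ that vanishes on $E$ and has $df\ne0$ at some point of $E$. By Lemma \ref{order}(i), $df|_{H_p}\neq0$ for some $p\in E$. After an automorphism of the ball we may assume that $p=(1,0,0)$ and that $df(p)$ is a multiple of $dx_3$. Write $x=(x',x_3)$ and $\pi(x)=x'$.

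Extend $f$ smoothly. Near $p$ its zero set is a graph $x_3=\kappa(x')$, where $\kappa$ is smooth, vanishes to second order at $p'$, and is holomorphic where $|x'|^2+|\kappa|^2<1$. Take a cutoff function $0\le\chi\le1$ equal to $1$ near $0$, and set
\[
D=\{x'\in\C^2:\ |x'|^2+\chi((x'-p')/r)\,|\kappa(x')|^2<1\}.
\]
For small $r$ this domain is strictly convex and $\pi(E)\subset\overline D$. Near $p'$ we have $\pi(E)\subset bD$, and the part of $E$ above a neighborhood of $p'$ is the graph of $\kappa$ over $\pi(E)$. So $\pi(E)$ has no totally real points near $p'$. Since $X\cap\B^3$ is discrete, some component of $G(x',\kappa(x'))$ is not identically zero on $D$ near $p'$. By Lemma \ref{order}(ii) it is flat on $\pi(E)$ near $p'$.

Let $\mu$ be an annihilating measure on $E$. The part of $\pi_*\mu$ inside $D$ lies in $\{\re x_1\le s\}$ for some $s<1$ independent of $\mu$. Sweep this part to $bD$ by harmonic measure in the lines $x_1=\mathrm{const}$. The result is a measure on $bD$ that annihilates $A(D)$ and equals $\pi_*\mu$ near $p'$. By Proposition \ref{flat2}, $\mu$ vanishes on a neighborhood of $p$ independent of $\mu$. This contradicts $p\in E$. \qed

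\medskip

From now on $d(x,y)=|1-\langle x,y\rangle|^{1/2}$. This is a metric on the sphere and satisfies the triangle inequality on the closed ball \cite[Section 5.1]{Ru}. Let $Q(y,R)$ denote the corresponding balls in the sphere.

\begin{proof}[Proof of Proposition \ref{flat3}]
Using an automorphism, we may assume that $|G|\le1$ and $G(0)\ne0$. Let $\mu$ be a measure on $K$ annihilating the polynomials. We will prove that
\begin{equation}\label{goal}
\int\frac{d\mu(x)}{\langle x,a\rangle}=0\quad\text{for almost every }a\in b\B^3.
\end{equation}
Since $\int\bar a_j\langle x,a\rangle^{-1}d\sigma(a)=\bar x_j$, this gives $\int\bar x_j\,d\mu=0$. Hence $\bar x_j\in P(K)$, and the proposition follows.

\emph{Step 1: the choice of $a$.} We have $\sigma\{a:|\langle x,a\rangle|\le\rho\}\le2\rho^2$. So the numbers $m_k=4^k|\mu|\{x:|\langle x,a\rangle|\le2^{-k}\}$ have bounded means in $a$. By Fubini's theorem and Fatou's lemma, almost every $a$ satisfies
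\begin{equation}\label{generic}
\int\frac{d|\mu|(x)}{|\langle x,a\rangle|}<\infty,\qquad\liminf_{s\to0^+}\ s\sum_{k\ge0}m_k2^{-ks}<\infty .
\end{equation}
For $m\ge1$ call $Q(y,R)$, $R\le2$, \emph{$m$-heavy} if $|\mu|(Q(y,R))\ge4^mR^4$. By Vitali's lemma there are disjoint $m$-heavy balls $Q(y_{mj},R_{mj})$ such that every $m$-heavy ball lies in some $Q_{mj}=Q(y_{mj},5R_{mj})$. Then $\sum_jR_{mj}^4\le4^{-m}\|\mu\|$.

Let $J(a)$ be the set of pairs $(m,j)$ for which $Q_{mj}$ meets $a^\perp$. The set of $a$ with $(m,j)\in J(a)$ has measure at most $CR_{mj}^2$. So for almost every $a$ we also have $\sum_{J(a)}2^mR_{mj}^2<\infty$. Fix such an $a$ and choose unitary coordinates with $\langle x,a\rangle=x_3$. We identify $\B^3\cap a^\perp$ with $\B^2$. For $\mu$-almost every $x$ we have $x'\in\B^2$.

For $(m,j)\in J(a)$ choose $\zeta_{mj}\in Q_{mj}\cap b\B^2$, and put
\[
\Gamma(y)=\sum_{J(a)}\frac{2^mR_{mj}^2}{R_{mj}^2+1-\langle y,\zeta_{mj}\rangle},\qquad\Phi=(1+t\Gamma)^{-2},\quad t>0.
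\]
The series converges locally uniformly in $\B^2$, and its terms have positive real part. Also $\re\Gamma(x')\ge c2^m$ when $x\in Q_{mj}$ and $(m,j)\in J(a)$. Hence $|\Phi|\le1$, and $|\Phi(x')|\le C_t4^{-m}$ on every $m$-heavy ball centered on $b\B^2$. Taking for each ball the largest possible $m$, we get
\begin{equation}\label{light}
\int_{Q(\zeta,R)}|\Phi(x')|\,d|\mu|(x)\le C_tR^4,\qquad\zeta\in b\B^2,\ 0<R\le2.
\end{equation}
Since $\Phi\to1$ boundedly as $t\to0$, it suffices to show that $\int\Phi(x')x_3^{-1}d\mu=0$ for fixed $t$.

\emph{Step 2: an orthogonality relation.} Let $\varepsilon>0$, and let $g$ be given by Lemma \ref{extremal} for $G|_{\B^2}$. We claim that
\begin{equation}\label{orth}
\int\Phi(x')g(x')\,\frac{d\mu(x)}{x_3}=0.
\end{equation}
By the Ohsawa--Takegoshi theorem \cite{OT}, $\Phi g$ extends to a holomorphic $\Psi$ on $\B^3$ with $\int|\Psi|^2|G|^{-2\varepsilon}dV<\infty$. Put $\delta=1-|y|$. The mean value inequality gives
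\[
|\Psi(y)|^2\le C\delta^{-6}\sup_{|y_1-y|<\delta/2}|G(y_1)|^{2\varepsilon}.
\]
By flatness, $|\Psi(y)|\le C_\varepsilon\delta$ whenever $\dist(y,K)\le4\sqrt\delta$. This applies to $y=rx$ and to $y=(rx',0)$, for $x\in K$ and $0<r<1$.

The function $(\Psi(rx)-\Psi(rx',0))/x_3$ is holomorphic near $\overline{\B^3}$, so $\mu$ annihilates it. Let $r\to1$. Dominated convergence gives \eqref{orth}.

\emph{Step 3: sweeping to $b\B^2$.} The Poisson--Szeg\H{o} kernel of $\B^2$ at $x'$ is $|x_3|^4/d(x,\zeta)^8$. So \eqref{orth} gives
\begin{equation}\label{sweep}
\Bigl|\int\Phi(x')\frac{d\mu}{x_3}\Bigr|\le\int_{b\B^2}|1-g|\,T\,d\sigma,\qquad
T(\zeta)=\int\frac{|x_3|^3|\Phi(x')|}{d(x,\zeta)^8}\,d|\mu|(x).
\end{equation}
Below, $C$ may depend on $G,\mu,a,t$. Let $T_k$ be the contribution to $T$ of the set $2^{-k-1}<|x_3|\le2^{-k}$. Then $\|T_k\|_1\le2^{1-k}m_k$, and $T\in L^1$ by \eqref{generic}. Since $d(x,\zeta)^2\ge|x_3|^2/2$, summing \eqref{light} over dyadic $R$ gives $T_k\le C2^k$. For a suitable $C_0$, Chebyshev's inequality yields
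\[
\sigma\{T>C_02^j\}\le C2^{-j}\sum_{k>j}2^{-k}m_k,\qquad j\ge0 .
\]
Therefore
\[
\int_{T>C_0}T^{2-s}d\sigma\le C\sum_km_k2^{-ks},\qquad0<s\le1/2.
\]
We also have $T\le C\dist(\cdot,K)^{-5}$. So flatness gives $|G|^2\le C_AT^{-A}$ on $b\B^2$ for every $A$. Take $\varepsilon=s/A$ and let $s\to0$ along a sequence realizing \eqref{generic}. Since $C_A^\varepsilon\to1$, the lower limit of $\varepsilon\int T^2|G|^{2\varepsilon}d\sigma$ is at most $C/A$. As $A$ is arbitrary,
\begin{equation}\label{small}
\liminf_{\varepsilon\to0}\ \varepsilon\int T^2|G|^{2\varepsilon}d\sigma=0.
\end{equation}

\emph{Step 4: conclusion.} We have $\int|g|^2d\sigma=1+\int|1-g|^2d\sigma$. So for small $\varepsilon$ Lemma \ref{extremal} says that
\[
\int|1-g|^2d\sigma+\int|g|^2(|G|^{-2\varepsilon}-1)\,d\sigma\le C\varepsilon .
\]
Let $Y=\{|G|^{2\varepsilon}<1/2\}\subset b\B^2$. Apply the Cauchy--Schwarz inequality to $|1-g|T$ off $Y$ and to $|g|T$ on $Y$. This gives
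\[
\int|1-g|\,T\,d\sigma\le C\Bigl(\varepsilon\int T^2|G|^{2\varepsilon}d\sigma\Bigr)^{1/2}+\int_YT\,d\sigma .
\]
As $\varepsilon\to0$, the set $Y$ decreases to the zero set of $G$ in $b\B^2$, which has measure zero. By \eqref{small}, the left side of \eqref{sweep} vanishes. This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{counter}}

It suffices to treat $n=4$: in higher dimensions we add the remaining coordinates to the list $G_1,\dots,G_5$. Write $x=(z_1,z_2,w_1,w_2)$, $S=b\B^4$ and $dx=dz_1\wedge dz_2\wedge dw_1\wedge dw_2$.

We multiply a zero-free map into $\C^3$ by infinitely many random holomorphic matrices of determinant one. The limit has no zeros in the ball. On its boundary zero set, pull-backs of the Bochner--Martinelli form produce an annihilating measure.

\subsection{The construction}
Let $L$ be a large number, let $0<\eta<1$, and put
\[
\ell_k=L^{-k},\qquad\varepsilon_k=L^{-k/20},\qquad\lambda=L^{9/10},\qquad B_k=(1+\ell_k^2/2)\,\B^4 .
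\]
Constants $C,c$ are absolute, and $C_L$ depends only on $L$. Let $P_k\subset S$ be a maximal $\ell_k$-separated set for $d$. For $a\in P_k$ the function
\[
\phi_a(x)=\exp\Bigl(-\sqrt{1+(1-\langle x,a\rangle)/\ell_k^2}\,\Bigr)
\]
is holomorphic on $B_k$. There it satisfies
\begin{equation}\label{peak}
|\phi_a(x)|\le e^{-d(x,a)/2\ell_k},\qquad|\phi_a(x)|\ge e^{-2}\ \text{ if }d(x,a)\le\ell_k .
\end{equation}
Balls $Q(y,R)$ have measure comparable to $R^8$, so $\sum_{a\in P_k}e^{-d(x,a)/8\ell_k}\le C$ on $B_k$.

Start with $F^0=(\eta,w_1,w_2)$. Given $F^{k-1}$, set
\[
Z_{k-1}=\{y\in S:|F^{k-1}(y)|\le\varepsilon_{k-1}/L\},\qquad P_k'=\{a\in P_k:d(a,Z_{k-1})\le\ell_k\}.
\]
Choose $V_k\in U(3)$ and numbers $\gamma_a,\gamma_a'\in\overline\D$, $a\in P_k$, which are zero unless $a\in P_k'$. With $W=\sum\gamma_a\phi_a$ and $W'=\sum\gamma_a'\phi_a$, define
\[
N_k=V_k^{-1}\begin{pmatrix}1&\lambda W&0\\0&1&\lambda W'\\0&0&1\end{pmatrix}V_k,\qquad F^k=N_kF^{k-1}.
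\]
Any such sequence of choices is called \emph{admissible}. The maps $F^k$ are holomorphic and zero-free on $B_k$. Put $\Delta_0=F^0$ and $\Delta_k=F^k-F^{k-1}$. We write $\nabla$ for differentiation along unit complex tangent vectors of $S$.

\begin{lemma}\label{bounds}
If $L$ is large, every admissible sequence has the following properties.
\begin{itemize}
\item[(i)] $|\Delta_k|\le2\varepsilon_k$ on $B_k$, so $F^k$ converges uniformly on $\overline{\B^4}$ to a map $F$.
\item[(ii)] On $S$ we have $|\nabla F^k|\le C\varepsilon_k/\ell_k$ and $\|N_k^{-1}\nabla N_k\|\le C_L/\ell_k$.
\item[(iii)] $F$ has no zeros in $\B^4$.
\item[(iv)] $|\partial^\alpha\Delta_k|\le C_\alpha\,\varepsilon_k^{1-40|\alpha|}e^{-c|F|/\varepsilon_k}$ on $\overline{\B^4}$ for $k\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $y\in S$, the ball $B_j$ contains the set
\[
\{y+sy+v:\ |s|<\ell_j^2/8,\ v\perp y,\ |v|<\ell_j/2\}.
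\]
If $x=y+sy+v\in B_k$, then $|s|=d(x,y)^2$ and $|v|^2\le2\ell_k^2+2|s|$. Let $f$ be holomorphic and bounded by $1$ on $B_j$. The Schwarz lemma gives
\begin{equation}\label{schwarz}
|\nabla f(y)|\le C/\ell_j,\qquad|f(x)-f(y)|\le C(\ell_k+d(x,y))/\ell_j\quad(x\in B_k,\ k\ge j).
\end{equation}

Statement (i) is clear for $k=0$. Assume it for indices below $k$, and let $a\in P_k'$. Apply \eqref{schwarz} to $\Delta_0,\dots,\Delta_{k-1}$, first to compare $a$ with a nearest point of $Z_{k-1}$ and then to compare $x$ with $a$. Since $\sum_{j<k}\varepsilon_j/\ell_j\le2\varepsilon_{k-1}/\ell_{k-1}$, we obtain
\begin{equation}\label{growth}
|F^{k-1}(x)|\le C\frac{\varepsilon_{k-1}}L\Bigl(1+\frac{d(x,a)}{\ell_k}\Bigr),\qquad x\in B_k .
\end{equation}
Together with \eqref{peak} this gives, for large $L$,
\begin{equation}\label{increment}
|\Delta_k(x)|\le C\frac\lambda L\,\varepsilon_{k-1}\,e^{-d(x,P_k')/4\ell_k}\le\varepsilon_k\,e^{-d(x,P_k')/4\ell_k}.
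\end{equation}
This proves (i). Statement (ii) follows from \eqref{schwarz}, since $\|N_k^{\pm1}\|\le C\lambda^2$ on $B_k$.

For $|x|\le r<1$ we have $\|N_k^{-1}(x)-I\|\le C_Le^{-\sqrt{1-r}/4\ell_k}$, which is summable in $k$. Since $|F^0|\ge\eta$, (iii) follows.

By \eqref{growth} and (i), $|F(x)|\le C\varepsilon_k(1+d(x,P_k')/\ell_k)$ on $\overline{\B^4}$. Combine this with \eqref{increment} and Cauchy's estimates on Euclidean balls of radius $\ell_k^2/4=\varepsilon_k^{40}/4$. This gives (iv).
\end{proof}

\subsection{The annihilating measure}

\begin{lemma}\label{measure}
For large $L$ there are $\eta,\tau>0$ with the following property. For every $k$ there are admissible choices for the first $k$ steps and a nonzero measure $\mu_k$ on $Z_k$ that annihilates the polynomials and satisfies $|\int\bar z_1\,d\mu_k|\ge\tau\|\mu_k\|$.
\end{lemma}

\begin{proof}
We make the choices at random. Given the earlier steps, $V_j$ is Haar distributed, the $\gamma_a,\gamma_a'$ with $a\in P_j'$ are uniformly distributed in $\D$, and all of these are independent. Write $\EE_{j-1}$ for expectation conditional on the first $j-1$ steps. Put $p=7/4$.

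\emph{Step 1: moments.} For $A\in SL(3,\C)$, the map $\omega\mapsto A\omega/|A\omega|$ of $b\B^3$ has Jacobian $|A\omega|^{-6}$. Hence
\[
\int|A\omega|^{-6}d\sigma=1,\qquad\int|A\omega|^{p-6}d\sigma=\int|A^{-1}\omega|^{-p}d\sigma\le C\|A^{-1}\|^{-p}.
\]
The last inequality uses $p<2$ and $|A^{-1}\omega|\ge\|A^{-1}\|\,|\langle\omega,e\rangle|$ for a suitable unit vector $e$.

The inverse of our triangular matrix has the entry $\lambda^2WW'$. If $x\in Z_{j-1}$, some $a\in P_j'$ has $d(x,a)\le\ell_j$. Integrating in $\gamma_a$ first and using \eqref{peak}, we get $\EE_{j-1}|W(x)|^{-p}\le C$, and likewise for $W'$. Averaging over $V_j$, and then over the coefficients, we obtain
\begin{align}
\EE_{j-1}|F^j(x)|^{-6}&=|F^{j-1}(x)|^{-6},&&x\in S,\label{mart}\\
\EE_{j-1}|F^j(x)|^{p-6}&\le C\lambda^{-2p}|F^{j-1}(x)|^{p-6},&&x\in Z_{j-1}.\label{decay}
\end{align}
Let $I_j$ be the indicator function of $Z_0\cap\dots\cap Z_{j-1}$, with $I_0=1$, and put
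\[
\Theta=\sum_{j=0}^k\ell_j^{-3}I_j\,|F^j|^p .
\]
We have $L^3\lambda^{-2p}=L^{-3/20}$. So for large $L$, \eqref{mart} and \eqref{decay} give
\begin{equation}\label{theta}
\EE\int_S\frac{\Theta}{|F^k|^6}\,d\sigma\le\sum_j(CL^{-3/20})^j\int_S|F^0|^{p-6}d\sigma\le C\eta^{-1/4}.
\end{equation}

\emph{Step 2: the measure.} Define holomorphic $2$-forms by
\[
D^j(u,v)=\det(F^j,\partial_uF^j,\partial_vF^j).
\]
Thus $D^0=\eta\,dw_1\wedge dw_2$. Up to a constant, $\overline{D^k}/|F^k|^6$ is the pull-back by $F^k$ of the Bochner--Martinelli $(0,2)$-form, so it is $\bar\partial$-closed. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. On $S$ put
\[
\chi_j=\chi(L|F^j|/\varepsilon_j),\qquad X=\bar z_2\,\chi_0\cdots\chi_k,\qquad
\mu_k=\frac{dX\wedge\overline{D^k}\wedge dx}{|F^k|^6}.
\]
This is a measure supported in $Z_k$. By Stokes' theorem, for smooth $\varphi$,
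\begin{equation}\label{stokes}
\int\varphi\,d\mu_k=-\int_S\frac{X\,d\varphi\wedge\overline{D^k}\wedge dx}{|F^k|^6}.
\end{equation}
In particular $\mu_k$ annihilates the polynomials.

\emph{Step 3: pointwise estimates.} For a $3$-form $\beta$, the restriction of $\beta\wedge dx$ to $S$ depends only on the restriction of $\beta$ to the complex tangent spaces. All norms of forms below refer to that restriction. Since $\det N_{j+1}=1$,
\[
D^{j+1}(u,v)=\det\bigl(F^j,\ \partial_uF^j+\alpha_uF^j,\ \partial_vF^j+\alpha_vF^j\bigr),\qquad\alpha=N_{j+1}^{-1}dN_{j+1}.
\]
On $Z_j$ we have $|F^j|\le1$, so Lemma \ref{bounds}(ii) gives
\[
|D^{j+1}-D^j|\le C_L\ell_j^{-2}|F^j|^2\le C_L\ell_j^{-2}|F^j|^p\quad\text{on }Z_j .
\]
It also gives $|d\chi_j|\le C_L/\ell_j$. On $\supp d\chi_j$ we have $\varepsilon_j/2L\le|F^j|\le1$, and so
\[
|D^j|\le C|F^j|(\varepsilon_j/\ell_j)^2\le C_L\ell_j^{-2}|F^j|^p .
\]
On $\supp X$ it follows that
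\[
|D^k-D^0|\le C_L\Theta,\qquad|d\chi_j|\,|D^k|\le C_L\ell_j^{-1}\sum_{i=j}^k\ell_i^{-2}|F^i|^p .
\]
Summing over $j$, and using $\sum_{j\le i}\ell_j^{-1}\le2\ell_i^{-1}$, we get
\begin{equation}\label{mass}
|dX\wedge\overline{D^k}|\le C_L(\eta+\Theta).
\end{equation}
At a point where $\chi_0\cdots\chi_k\ne1$, let $j$ be the first index with $\chi_j\ne1$. Then $I_j=1$ and $|F^j|\ge\varepsilon_j/2L$, so $1\le C_L\Theta$. Consequently, on all of $S$,
\begin{equation}\label{compare}
|X\overline{D^k}-\bar z_2\overline{D^0}|\le C_L\Theta .
\end{equation}

\emph{Step 4: expectations.} We have $\int_S|F^0|^{-6}d\sigma\le C\eta^{-2}$. So \eqref{mart}, \eqref{theta} and \eqref{mass} give $\EE\|\mu_k\|\le C_L/\eta$. On $S$, the form $d\bar z_1\wedge d\bar w_1\wedge d\bar w_2\wedge dx$ is a nonzero constant multiple of $z_2\,d\sigma$. Hence \eqref{stokes}, \eqref{compare}, \eqref{mart} and \eqref{theta} give
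\[
\Bigl|\EE\int\bar z_1\,d\mu_k\Bigr|\ge c\,\eta\int_S\frac{|z_2|^2\,d\sigma}{(\eta^2+|w|^2)^3}-C_L\eta^{-1/4}\ge\frac{c}{\eta}-C_L\eta^{-1/4}.
\]
Fix $\eta$ so small that the right side is positive. Both bounds are independent of $k$. So there is $\tau>0$ such that $\EE(|\int\bar z_1\,d\mu_k|-\tau\|\mu_k\|)>0$ for all $k$, and the lemma follows.
\end{proof}

Fix $L$ and $\eta$, and extend each of the finite sequences of Lemma \ref{measure} by $\gamma=\gamma'=0$. Admissible sequences form a closed subset of a countable product of compact spaces, and each $F^j$ depends continuously on the choices. So a subsequence converges to an admissible sequence, with limit map $F$.

By Lemma \ref{bounds}(i), the maps $F^k$ belonging to $\mu_k$ converge uniformly to $F$ along this subsequence. A weak$^*$ limit $\mu$ of the measures $\mu_k/\|\mu_k\|$ is therefore supported on
\[
K=\{x\in\overline{\B^4}:F(x)=0\}\subset S.
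\]
It annihilates the polynomials, and $|\int\bar z_1\,d\mu|\ge\tau$. Thus $P(K)\ne\cC(K)$.

\subsection{Smooth defining functions}
It remains to replace $F$ by functions in $A^\infty(\B^4)$. From here on $F^k$, $N_k$, $\Delta_k$ refer to the limit sequence, and constants may depend on $L$ and $\eta$.

Let $\cT_q$ be the space of holomorphic functions on $\B^4$ that are smooth on $\overline{\B^4}\setminus K$ and satisfy $|\partial^\alpha f|\le C_\alpha|F|^{q-40|\alpha|}$ for all $\alpha$. Then $\cT_q\cT_{q'}\subset\cT_{q+q'}$. If $q>40r$, the elements of $\cT_q$ are $\cC^r$ on $\overline{\B^4}$, and their derivatives of order at most $r$ vanish on $K$. Summing Lemma \ref{bounds}(iv) over $k$ shows that the components of $F$ lie in $\cT_1$.

Let $M_k=(N_k\cdots N_1)^{-1}$. On $B_k$ we have $\|M_k\|\le(C\lambda^2)^k\le\varepsilon_k^{-40}$, as $L$ is large. Let $R_k\in\cT_1$ be the first component of $\eta^{-1}M_kF$. Since $M_kF^k=F^0$, the function $R_k-1$ is the first component of $\eta^{-1}M_k\sum_{j>k}\Delta_j$. By Cauchy's estimates and Lemma \ref{bounds}(iv),
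\[
|\partial^\alpha(R_k-1)|\le C_\alpha\sum_{j>k}\varepsilon_j^{-40-40|\alpha|}e^{-c|F|/\varepsilon_j}.
\]
If $f\in\cT_q$ and $q\ge40(r+2)$, Leibniz' rule then gives
\[
\|fR_k-f\|_{\cC^r}\le C(f,r)\sum_{j>k}\varepsilon_j^{q-40-40r}\longrightarrow0\qquad(k\to\infty),
\]
while $fR_k\in\cT_{q+1}$.

Given $x_0\in\B^4$, let $f_{80}$ be the $80$th power of a component of $F$ that does not vanish at $x_0$. Define $f_{q+1}=f_qR_{k_q}$, with $k_q$ so large that
\[
\|f_{q+1}-f_q\|_{\cC^r}<2^{-q}|f_{80}(x_0)|,\qquad r=\lfloor q/40\rfloor-2 .
\]
The limit lies in $A^\infty(\B^4)$, is flat on $K$, and does not vanish at $x_0$. So the Fr\'echet space $\mathcal I$ of functions in $A^\infty(\B^4)$ that are flat on $K$ has no common zero in $\B^4$.

For $r<1$, choose finitely many elements of $\mathcal I$ with no common zero near $r\overline{\B^4}$. Add linear combinations of them to the components of a given element of $\mathcal I^5$. Since $4<5$, Sard's theorem shows that almost every resulting map omits $0$ on $r\overline{\B^4}$. Hence the maps in $\mathcal I^5$ without zeros on $r\overline{\B^4}$ form a dense open set. By Baire's theorem, some $(G_1,\dots,G_5)\in\mathcal I^5$ has no zero in $\B^4$. This proves Theorem \ref{counter}, and with it Theorem \ref{ball}. \qed

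\end{document}
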